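\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem*{genas}{General Assumption}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Example}[thm]{Example}
\newtheorem{Construction}[thm]{Construction}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pr}{pr}

\title{Special fibers of Mustafin varieties beyond one apartment}
\author{Claude}
\date{Autonomous unpublished manuscript}

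\begin{document}
\begin{abstract}
Hahn and Li expressed the special fiber of a Mustafin variety as a union of closures of images of rational maps, one for each lattice in the convex hull of the configuration. For configurations in one apartment they showed that the polyhedral vertices suffice, and they proposed a tropical description of the components in general. We remove the apartment hypothesis and establish such a description. The components correspond bijectively to the homothety classes of mixed exterior products of the dual lattices. We then determine the special fiber as a scheme: for every configuration it is glued from closures of images of rational maps along the bounded cells of a tropical hypersurface. The reduction complex is always contractible, and the tropical data decide which components meet in codimension one. In higher codimension they do not, and every projective scheme occurs as the intersection of two components.
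\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A finite set of vertices in the Bruhat--Tits building $\mathfrak{B}_d$ of $\mathrm{PGL}_d$ determines a degeneration of $\PP^{d-1}$, called a Mustafin variety. Its special fiber is well understood in two cases. For a convex configuration it is a normal crossing divisor with one component for each vertex \cite{Mus78,Fal01}. For a configuration in one apartment it is a union of toric varieties, glued according to a mixed subdivision of a dilated simplex \cite[Theorem 4.4]{CHSW11}. The study of arbitrary configurations was begun by Cartwright, H\"abich, Sturmfels and Werner \cite{CHSW11} and continued by Hahn and Li \cite{HL21}. In this paper we determine the components, and the way they are glued, for every configuration.
\vspace{\baselineskip}

Let $R$ be a discrete valuation ring with fraction field $K$, residue field $k$ and uniformiser $\pi$, where $\val(\pi)=1$. Let $V$ be a $K$-vector space of dimension $d\ge2$. For a lattice $L\subset V$ we write $[L]$ for its homothety class, $L^*\subset V^*$ for its dual and $L_k=L/\pi L$. Projective spaces parametrise lines.

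\begin{Definition}
Let $\Gamma=\{L_1,\dots,L_n\}$ be a configuration of lattices in $V$. The \textit{Mustafin variety} $\M(\Gamma)$ is the reduced closure of the diagonal $\PP(V)$ in $\PP(L_1)\times_R\dots\times_R\PP(L_n)$. The \textit{reduction complex} has the irreducible components of the special fiber $\M(\Gamma)_k$ as vertices, and the sets of components with a common point as simplices.
\end{Definition}

\begin{genas}
We take $k$ to be algebraically closed (but see Remark \ref{rem:field}).
\end{genas}

For a lattice $L$, let $a_i(L)$ be the least integer with $\pi^{a_i(L)}L\subset L_i$. These inclusions induce non-zero linear maps $L_k\to(L_i)_k$. We denote by $X_{\Gamma,L}$ the closure of the image of the resulting rational map
\[\PP(L_k)\dashrightarrow\PP(L_1)_k\times\dots\times\PP(L_n)_k.\]
The main theorem of Hahn and Li \cite[Theorem 1.2]{HL21} has two parts. First, $\M(\Gamma)_k$ is the union of the $X_{\Gamma,L}$ over all $[L]$ in the convex hull $\conv(\Gamma)$, that is, over all intersections of multiples of the $L_i$. This union is in general very redundant. Second, if $\Gamma$ lies in one apartment, then the polyhedral vertices of $\conv(\Gamma)$ suffice. In that case they find the component of a given multidegree by intersecting tropical hyperplanes. At the end of \cite[Section 3.5]{HL21} they propose that, for arbitrary $\Gamma$, a similar intersection inside a tropical linear space should locate and count the components. They leave this open.

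Our answer uses the following objects. Put $\Delta_h=\{m\in\ZZ_{\ge0}^n:\sum m_i=h\}$, and let $e_1,\dots,e_n$ be the unit vectors. A tuple of linear forms has \textit{type} $m$ if it consists of $m_1$ elements of $L_1^*$, followed by $m_2$ elements of $L_2^*$, and so on. We fix a determinant form $\det$ on $V^*$, which identifies $\bigwedge^{d-1}V^*$ with $V$.

\begin{Definition}
For $m\in\Delta_{d-1}$, the \textit{mixed exterior product} $L^{\wedge m}\subset V$ is the lattice spanned by the vectors $\lambda_1\wedge\dots\wedge\lambda_{d-1}$ with $\lambda$ of type $m$. For $b\in\Delta_d$ we put
\[\nu(b)=\min\{\val\det(\lambda_1,\dots,\lambda_d):\lambda\textrm{ of type }b\}.\]
The tropical polynomial $a\mapsto\min_{b\in\Delta_d}(\nu(b)+\langle a,b\rangle)$ subdivides $\RR^n/\RR\one$ into polyhedra. We denote the complex of bounded cells by $\Sigma(\Gamma)$.
\end{Definition}

The map $a\mapsto L(a)=\bigcap_i\pi^{-a_i}L_i$ identifies the integral points of $\Sigma(\Gamma)$ with $\conv(\Gamma)$, and the vertices of $\Sigma(\Gamma)$ are integral (Lemma \ref{lem:hull}). We call the corresponding lattice classes the \textit{polyhedral vertices} of $\conv(\Gamma)$. In one apartment they are the polyhedral vertices of \cite{HL21}.

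\begin{thm}
\label{thm:comp}
Let $\Gamma$ be an arbitrary configuration.
\begin{enumerate}
\item We have
\[\M(\Gamma)_k=\bigcup_{m\in\Delta_{d-1}}X_{\Gamma,L^{\wedge m}},\]
and $[L]\mapsto X_{\Gamma,L}$ is a bijection from the set of classes $[L^{\wedge m}]$ to the set of irreducible components. For any lattice $L$, the variety $X_{\Gamma,L}$ is a component having $m$ as a multidegree if and only if $[L]=[L^{\wedge m}]$.
\item We have $L^{\wedge m}=\bigcap_i\pi^{\nu(m+e_i)}L_i$, and this is a polyhedral vertex of $\conv(\Gamma)$. In particular, $\M(\Gamma)_k$ is the union of the $X_{\Gamma,L}$ over the polyhedral vertices. The number of components is the number of distinct classes $(\nu(m+e_1),\dots,\nu(m+e_n))\in\ZZ^n/\ZZ\one$.
\item Let $g_1,\dots,g_N\in V^*$ be non-zero forms such that each $L_i^*$ is generated by scalar multiples of them. Let $\mathcal{L}\subset\RR^N/\RR\one$ be the tropicalisation of $\PP(V)\subset\PP^{N-1}$, and put $w(L)=(\min_{v\in L}\val g_j(v))_j$. If $H_i$ is the tropical hyperplane with apex $w(L_i)$, then
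\[\mathcal{L}\cap_{st}H_1^{m_1}\cap_{st}\dots\cap_{st}H_n^{m_n}=\{w(L^{\wedge m})\}.\]
This point determines $[L^{\wedge m}]$.
\end{enumerate}
\end{thm}

Part (2) removes the apartment hypothesis from the theorem of Hahn and Li. Part (3) is the description they proposed, with the tropical linear space built from the dual lattices.

A list of components does not say how the scheme is assembled from them. The toric description in one apartment does, and our second theorem extends it to all configurations. To every cell $\sigma$ of $\Sigma(\Gamma)$ we attach a variety $X_\sigma\subset\M(\Gamma)_k$, again the closure of the image of a rational map (Construction \ref{con:cell}). At a vertex $a$ it is $X_{\Gamma,L(a)}$, and $X_\sigma\subset X_\tau$ whenever $\tau$ is a face of $\sigma$.

\begin{thm}
\label{thm:glue}
Let $\Gamma$ be an arbitrary configuration.
\begin{enumerate}
\item The restriction maps, with the signs of the cellular cochain complex of $\Sigma(\Gamma)$, form an exact sequence
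\[0\longrightarrow\OO_{\M(\Gamma)_k}\longrightarrow\bigoplus_{\dim\sigma=0}\OO_{X_\sigma}\longrightarrow\bigoplus_{\dim\sigma=1}\OO_{X_\sigma}\longrightarrow\bigoplus_{\dim\sigma=2}\OO_{X_\sigma}\longrightarrow\cdots.\]
Moreover, $\M(\Gamma)_k$ is the colimit of the $X_\sigma$ in the category of schemes.
\item The reduction complex is contractible.
\item For $c\in\Delta_{d-2}$ put $\delta^c_{ij}=\nu(c+2e_i)+\nu(c+2e_j)-2\nu(c+e_i+e_j)$. Two distinct components meet in codimension one if and only if they correspond to $L^{\wedge(c+e_i)}$ and $L^{\wedge(c+e_j)}$ for some $c,i,j$ such that no $l$ satisfies
\[\delta^c_{il}>0,\qquad\delta^c_{lj}>0,\qquad\delta^c_{il}+\delta^c_{lj}=\delta^c_{ij}.\]
\end{enumerate}
\end{thm}

One feature of the toric case remains: there, all intersections of components are toric varieties that can be read off from the subdivision. This does not extend. Already in codimension two, $\nu$ does not decide whether two components meet (Example \ref{ex:three}). In fact the intersections obey no restriction at all.

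\begin{thm}
\label{thm:univ}
For every projective scheme $Z$ over $k$ there are an integer $d$ and a configuration $\Gamma$ in $\mathfrak{B}_d$ such that $Z$ is isomorphic to the scheme-theoretic intersection of two irreducible components of $\M(\Gamma)_k$.
\end{thm}

Several ingredients come from earlier work. The function $\nu$, its subdivision of the simplex and the linear spaces attached to the cells underlie Lafforgue's compactification of $\mathrm{PGL}_d^n/\mathrm{PGL}_d$ \cite{Laf99,Laf03}. For the relation between buildings and tropical linear spaces see \cite{KT06,JSY07}. Tilings of this kind were studied by Amini and Esteves \cite{AE24}. Esteves and de Le\'on \cite{EdL25} used them to compute the Chow class of linked projective spaces, which generalise the special fibers of convex configurations; see also \cite{DEV26}. The monomial bases in subsection \ref{sub:res} are of the kind found in \cite{CS10,Li18,CT22}, and exact complexes attached to matroid subdivisions are studied in \cite{EMPV24}. Our main new tools are the lattices $L^{\wedge m}$ and a convexity statement: the cells $\sigma$ for which $X_\sigma$ meets a given product of linear spaces form a tropically convex set. We treat only projective spaces. For flag varieties, H\"abich \cite{Hab14} found components that come from no lattice.

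Section \ref{sec:pre} collects the background. In section \ref{sec:special} we construct the varieties $X_\sigma$ and prove Theorem \ref{thm:comp} and Theorem \ref{thm:glue} (1). Section \ref{sec:int} treats intersections of components and contains the remaining proofs.

\section{Preliminaries}
\label{sec:pre}
We write $[n]=\{1,\dots,n\}$ and $m(I)=\sum_{i\in I}m_i$. Elements of lattices are called \textit{general} if their reductions lie in a suitable dense open set. A multilinear form on a product of lattices attains its minimal valuation at general elements.

\subsection{Tropical Geometry}
\label{sub:trop}
For $a\in\RR^n$, let $B(a)\subset\Delta_d$ be the set of $b$ minimising $\nu(b)+\langle a,b\rangle$. The cells of our subdivision of $\RR^n/\RR\one$ are the closures of the loci where $B(a)$ is constant. They are rational polyhedra, dual to the cells of a regular subdivision of the simplex spanned by $\Delta_d$ \cite[Section 3.1]{MS15}. Thus $\tau$ is a face of $\sigma$ if and only if $B(\sigma)\subset B(\tau)$. A cell $\sigma$ is a vertex if and only if $B(\sigma)$ has affine dimension $n-1$. It is bounded if and only if its dual cell is not contained in the boundary of the simplex, that is, if for every $i$ some $b\in B(\sigma)$ has $b_i>0$.

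We call a subset of $\RR^n/\RR\one$ \textit{max-convex} if its preimage in $\RR^n$ is closed under coordinatewise maximum. A non-empty compact max-convex set is contractible \cite{DS04}. Indeed, fix a point $a^0$ in it and represent all points by vectors of sum zero. Then $(a,s)\mapsto\max(a,a^0+s\one)$ is the identity for $s\ll0$ and is constant modulo $\one$ for $s\gg0$.

Tropicalisations are taken in the min convention. The tropical hyperplane with apex $w^0$ is the locus where $\min_j(w_j-w_j^0)$ is attained twice, and $H^m$ denotes an $m$-fold stable self-intersection. For subvarieties $Y,Y'$ of a torus, the stable intersection of their tropicalisations is the tropicalisation of $Y\cap tY'$, where the torus element $t$ has valuation zero and general reduction \cite[Section 3.6]{MS15}.

\subsection{Images of rational maps}
Let $W\subset Q_1\oplus\dots\oplus Q_n$ be a linear subspace over $k$ whose projections to all the $Q_i$ are non-zero. We denote by $X(W)$ the closure of the image of $\PP(W)\dashrightarrow\prod_i\PP(Q_i)$. Its ideal is generated by the multihomogeneous polynomials vanishing on $W$. Let $\pr_I$ be the projection to $\bigoplus_{i\in I}Q_i$.

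A vector $m\in\Delta_{\dim X}$ is a \textit{multidegree} of a variety $X\subset\prod_i\PP(Q_i)$ if $X$ meets a general product of linear subspaces of codimensions $m_1,\dots,m_n$.

\begin{thm}[{\cite{Li18}}]
\label{thm:li}
The dimension of $X(W)$ is the largest $h$ for which some $m\in\Delta_h$ satisfies
\begin{equation}
\label{equ:li}
\dim\pr_I(W)\ge m(I)+1\quad\textrm{for all non-empty }I\subset[n].
\end{equation}
For this $h$, the solutions $m$ are exactly the multidegrees of $X(W)$, and the corresponding intersection numbers are equal to one.
\end{thm}

We also need a criterion for linear subspaces in special position. For a single point, it is a set-theoretic form of the determinantal equations of \cite{Li18}.

\begin{Lemma}
\label{lem:meet}
Let $F_i\subset Q_i$ be linear subspaces. Then $X(W)$ meets $\prod_i\PP(F_i)$ if and only if
\[\pr_I(W)\cap\bigoplus_{i\in I}F_i\neq0\quad\textrm{for all non-empty }I\subset[n].\]
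\end{Lemma}

\begin{proof}
For tuples of lines $(F_i)$ the condition is closed, and it holds on the image of $\PP(W)$. So it holds at every point of $X(W)$, which proves necessity.

Conversely, put $I_0=[n]$. As long as $I_s$ is non-empty, choose $w^s\in W$ such that $\pr_{I_s}(w^s)$ is a non-zero element of $\bigoplus_{i\in I_s}F_i$, and put $I_{s+1}=\{i\in I_s:w_i^s=0\}$. The sets $I_s$ decrease strictly to the empty set. For $t\to0$, the image of $\sum_st^sw^s$ tends to a point of $X(W)$. For $i\in I_s\setminus I_{s+1}$, the $i$-th coordinate of this point is $[w_i^s]\in\PP(F_i)$.
\end{proof}

\subsection{Mustafin Varieties}
Let $S=\mathrm{Sym}(\bigoplus_i(L_i)_k^*)$, with its $\ZZ^n$-grading. The coordinate ring of $\M(\Gamma)$ is the quotient of $\mathrm{Sym}(\bigoplus_iL_i^*)$ by the multihomogeneous polynomials vanishing on the diagonal $V\subset V^n$. Its part of degree $u$ is the lattice $\prod_i(L_i^*)^{u_i}$ in $\mathrm{Sym}^{|u|}V^*$, where $|u|=\sum u_i$. Reducing modulo $\pi$ gives a quotient $A$ of $S$ which defines $\M(\Gamma)_k$ and satisfies
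\begin{equation}
\label{equ:hilb}
\dim_kA_u=\binom{|u|+d-1}{d-1}.
\end{equation}

For $d=2$ the building is a tree, and the special fiber is known.

\begin{Proposition}[{\cite[Section 3]{CHSW11}}]
\label{prop:tree}
Let $d=2$. Then $\M(\Gamma)_k$ has one component for each class $[L_i]$, and this component dominates $\PP(L_i)_k$. Two components meet if and only if the path between their vertices in $\mathfrak{B}_2$ contains no further vertex of $\Gamma$.
\end{Proposition}

\section{Special fibers of Mustafin Varieties}
\label{sec:special}

\subsection{Constructing the varieties $X_\sigma$}

\begin{Construction}
\label{con:cell}
Let $a\in\QQ^n$. We adjoin a root of $\pi$ to $R$ so that all $\pi^{a_i}$ are defined. This changes neither $k$ nor $\nu$ nor $A$. The map
\[L(a)=\bigcap_i\pi^{-a_i}L_i\longrightarrow\bigoplus_iL_i,\qquad v\longmapsto(\pi^{a_i}v)_i,\]
is injective with saturated image. Its reduction is a $d$-dimensional subspace $W_a\subset\bigoplus_i(L_i)_k$.

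Consider the decomposition $\bigwedge^d(\bigoplus_iL_i)=\bigoplus_{b\in\Delta_d}\bigotimes_i\bigwedge^{b_i}L_i$. The $b$-th component of the Pl\"ucker vector of the diagonal $V\subset V^n$ is the form $\det$ on tuples of type $b$. It is therefore $\pi^{\nu(b)}\omega_b$, where $\omega_b$ is integral and has non-zero reduction $\overline{\omega}_b$. The image of $L(a)$ has Pl\"ucker vector proportional to $\sum_b\pi^{\nu(b)+\langle a,b\rangle}\omega_b$. Hence $W_a$ has Pl\"ucker vector
\begin{equation}
\label{equ:pl}
\sum_{b\in B(a)}\overline{\omega}_b.
\end{equation}
In particular, $W_a=W_\sigma$ depends only on the cell $\sigma$ containing $a$ in its relative interior.

By \eqref{equ:pl}, the projection $\pr_i(W_\sigma)$ is non-zero if and only if some $b\in B(\sigma)$ has $b_i>0$. So the cells of $\Sigma(\Gamma)$ are exactly those for which all these projections are non-zero. For such a cell we put $X_\sigma=X(W_\sigma)$. We denote by $A_\sigma$ the quotient of $S$ by the ideal of $X_\sigma$.
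\end{Construction}

\begin{Lemma}
\label{lem:face}
If $\tau$ is a face of a cell $\sigma$ of $\Sigma(\Gamma)$, then the identity of $S$ induces surjections $A\to A_\tau\to A_\sigma$. Thus $X_\sigma\subset X_\tau\subset\M(\Gamma)_k$.
\end{Lemma}

\begin{proof}
A multihomogeneous polynomial over $R$ that vanishes on the diagonal also vanishes at all $(\pi^{a_i}v)_i$. So its reduction vanishes on $W_a$, which gives the first map.

Let $a$ and $a'$ be rational points in the relative interiors of $\tau$ and $\sigma$. Then $B(a')$ is the subset of $B(a)$ on which $\langle a'-a,b\rangle$ is minimal. Let $\mathbb{G}_m^n$ act by scaling the summands $(L_i)_k$. By \eqref{equ:pl}, the space $W_\sigma$ is the limit of $W_\tau$ under the one-parameter subgroup given by a positive multiple of $a'-a$. Hence every multihomogeneous polynomial vanishing on $W_\tau$ vanishes on $W_\sigma$.
\end{proof}

\begin{Lemma}
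\label{lem:hull}
The map $a\mapsto[L(a)]$ is a bijection from $\Sigma(\Gamma)\cap(\ZZ^n/\ZZ\one)$ to $\conv(\Gamma)$, and $X(W_a)=X_{\Gamma,L(a)}$ for these $a$. All vertices of $\Sigma(\Gamma)$ are integral.
\end{Lemma}

\begin{proof}
The convex hull consists of the classes $[L(a)]$ with $a\in\ZZ^n$. By Construction \ref{con:cell}, such an $a$ lies in $\Sigma(\Gamma)$ exactly when $a_i=a_i(L(a))$ for all $i$. Every lattice $L$ in the convex hull satisfies $L=\bigcap_i\pi^{-a_i(L)}L_i$. The first sentence follows.

By \eqref{equ:pl}, the set $B(a)$ consists of the types of the non-zero Pl\"ucker coordinates of $W_a$. By basis exchange, any two of its elements are joined within $B(a)$ by steps of the form $e_i-e_j$. Each such step gives $a_i-a_j\in\ZZ$, since $\nu$ is integer-valued. At a vertex these steps span a space of dimension $n-1$, so all differences $a_i-a_j$ are integers.
\end{proof}

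\begin{Remark}
Suppose that $L_i=\bigoplus_j\pi^{-v_{ij}}Rf_j$ for a basis $f_1,\dots,f_d$ of $V$. Then our tropical polynomial is $\sum_j\min_i(a_i+v_{ij})$, and $L(a)$ is the point $(\min_i(a_i+v_{ij}))_j$ of the apartment. This is the isomorphism of \cite{DS04} between the tropical complexes of the columns and of the rows of $(v_{ij})$. So $\Sigma(\Gamma)$ is identified with the tropical polytope used in \cite{HL21}, together with its cell structure.
\end{Remark}

The next lemma is the convexity statement mentioned in the introduction.

\begin{Lemma}
\label{lem:convex}
Let $\Pi=\prod_i\PP(F_i)$ for linear subspaces $F_i\subset(L_i)_k$. The cells $\sigma$ with $X_\sigma\cap\Pi\neq\emptyset$ form a max-convex subcomplex $\Sigma_\Pi$ of $\Sigma(\Gamma)$. In particular, $\Sigma_\Pi$ is empty or contractible.
\end{Lemma}

\begin{proof}
These cells form a subcomplex by Lemma \ref{lem:face}. It is compact, and its rational points are dense. So it suffices to take $a,a'\in\QQ^n$ representing points of $\Sigma_\Pi$ and to treat $a''=\max(a,a')$.

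Let $I\subset[n]$ be non-empty. After possibly exchanging $a$ and $a'$, the set $J=\{i\in I:a_i=a''_i\}$ is non-empty. By Lemma \ref{lem:meet}, there is $v\in L(a)$ whose image $w\in W_a$ satisfies $0\neq\pr_J(w)\in\bigoplus_{i\in J}F_i$. Now $v$ also lies in $L(a'')$. Its image in $W_{a''}$ has coordinate $w_i$ for $i\in J$, and coordinate $0$ for $i\in I\setminus J$ because there $a_i''>a_i$. Hence $\pr_I(W_{a''})\cap\bigoplus_{i\in I}F_i\neq0$.

Taking $|I|=1$ shows that $a''\in\Sigma(\Gamma)$. Lemma \ref{lem:meet} then gives $a''\in\Sigma_\Pi$.
\end{proof}

\subsection{Mixed exterior products}

\begin{Lemma}
\label{lem:wedge}
Let $m\in\Delta_{d-1}$, and define $a=a^m$ by $a_i=-\nu(m+e_i)$. Then $L^{\wedge m}=L(a)$, the point $a$ is a vertex of $\Sigma(\Gamma)$, and $W_a$ satisfies \eqref{equ:li}.
\end{Lemma}

\begin{proof}
Put $L=L^{\wedge m}$ and $\Lambda_i=\pi^{a_i}L_i^*$. By definition, the values of $L_i^*$ on $L$ generate $\pi^{\nu(m+e_i)}R$. So the values of $\Lambda_i$ on $L$ generate $R$, and in particular $\Lambda_i\subset L^*$.

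In this proof, types refer to the lattices $\Lambda_i$. With $D=\pi^{-\langle a,m\rangle}\det$, we have
\[L^*=\{\mu\in V^*:D(\mu,\lambda)\in R\textrm{ for all }\lambda\textrm{ of type }m\}.\]
Fix a general $\lambda$ of type $m$. Then for every $i$ there is $\mu_i\in\Lambda_i$ with $D(\mu_i,\lambda)=1$. We claim that $\mu_i,\lambda_1,\dots,\lambda_{d-1}$ is an $R$-basis of $L^*$ for every $i$.

These forms lie in $L^*$ and are a basis of $V^*$. Write $\mu\in L^*$ as $t_0\mu_i+\sum_jt_j\lambda_j$. Then $t_0=D(\mu,\lambda)\in R$, so $\mu'=\mu-t_0\mu_i$ lies in $L^*$. Fix $j$, and suppose that the $j$-th position in a tuple of type $m$ belongs to $\Lambda_l$. Replacing $\lambda_j$ by $\mu_l$ gives another tuple $\lambda'$ of type $m$. Therefore
\[t_j=t_jD(\mu_l,\lambda)=-D(\mu',\lambda')\in R,\]
which proves the claim.

It follows that $L^*=\sum_i\Lambda_i$, that is, $L=L(a)$. Since $L^*$ has a basis of type $m+e_i$, we have $m+e_i\in B(a)$ for all $i$. These $n$ points are affinely independent, so $a$ is a vertex.

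Finally, $\dim\pr_I(W_a)$ is the dimension of the image of $\sum_{i\in I}\Lambda_i$ in $L^*/\pi L^*$. This image contains the reductions of $m(I)$ of the $\lambda_j$ and of one $\mu_i$ with $i\in I$. By the claim they are linearly independent, which gives \eqref{equ:li}.
\end{proof}

\begin{Lemma}
\label{lem:unique}
Let $L$ be a lattice such that $X_{\Gamma,L}$ has dimension $d-1$ and has $m$ as a multidegree. Then $[L]=[L^{\wedge m}]$.
\end{Lemma}

\begin{proof}
Rescaling $\det$ or the $L_i$ does not change $[L^{\wedge m}]$. So we may assume that $a_i(L)=0$ for all $i$, and that $\det$ takes the value $1$ on a basis of $L^*$. Then $L_i^*\subset L^*$ and $L^{\wedge m}\subset L$. Let $U_i$ be the image of $L_i^*$ in $L_k^*$. Theorem \ref{thm:li}, applied to the image of $L_k$ in $\bigoplus_i(L_i)_k$, gives $\dim\sum_{i\in I}U_i\ge m(I)+1$ for all non-empty $I$.

Suppose that $L^{\wedge m}\neq L$. Then some $\mu\in L^*$ with non-zero reduction $\overline{\mu}$ maps $L^{\wedge m}$ into $\pi R$. The image of $\sum_{i\in I}U_i$ in $L_k^*/k\overline{\mu}$ has dimension at least $m(I)$. By Rado's theorem on independent transversals \cite{Rad42}, we can choose $m_i$ vectors from each $U_i$ that together are independent modulo $\overline{\mu}$. Lifting them gives a tuple $\lambda$ of type $m$ for which $\det(\mu,\lambda)$ is a unit. This contradicts the choice of $\mu$.
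\end{proof}

\begin{Example}
The running example of \cite{HL21} consists of the points $v_1=(0,-1,-2)$, $v_2=(0,-2,-4)$ and $v_3=(0,-3,-6)$ of an apartment. For $m=(1,0,1)$, the lattice $L^{\wedge m}$ is diagonal. Its exponents are the tropical $2\times2$ minors $-7,-6,-3$ of the matrix with rows $v_1$ and $v_3$. It is thus the point $(7,6,3)\equiv(0,-1,-4)$, which is the vertex found there.
\end{Example}

\subsection{Resolving the coordinate ring}
\label{sub:res}
Orient the cells of $\Sigma(\Gamma)$. The maps of Lemma \ref{lem:face}, multiplied by the incidence numbers, form a complex
\begin{equation}
\label{equ:res}
0\longrightarrow A\longrightarrow\bigoplus_{\dim\sigma=0}A_\sigma\longrightarrow\bigoplus_{\dim\sigma=1}A_\sigma\longrightarrow\cdots.
\end{equation}

\begin{Proposition}
\label{prop:res}
The complex \eqref{equ:res} is exact. Moreover, the map $A\to\bigoplus_{m\in\Delta_{d-1}}A_{a^m}$ is injective.
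\end{Proposition}

\begin{proof}
Fix a degree $u\in\ZZ_{\ge0}^n$ and put $N=|u|$. Let $i_1,\dots,i_N$ be a list in which each $i$ occurs $u_i$ times. For each $j\in[N]$, independently, choose a general basis $x_{j,0},\dots,x_{j,d-1}$ of $(L_{i_j})_k^*$. Then $S_u$ is spanned by the products
\[x_c=x_{1,c_1}\cdots x_{N,c_N},\qquad c\in\{0,\dots,d-1\}^N.\]
Choose a linear order $\preceq$ on the vectors $c$ that refines the componentwise order. Filter $A_u$ and each $(A_\sigma)_u$ by the spans of $\{x_{c'}:c'\preceq c\}$. All maps in \eqref{equ:res} respect these filtrations, and each graded piece $\mathrm{gr}_c$ is spanned by the class of $x_c$.

Let $\Pi_c=\prod_i\PP(F_i)$ be the product of linear subspaces defined by the forms $x_{j,t}$ with $t<c_j$. It may be empty. We claim that
\begin{equation}
\label{equ:gr}
\mathrm{gr}_c(A_\sigma)_u\neq0\quad\Longleftrightarrow\quad X_\sigma\cap\Pi_c\neq\emptyset.
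\end{equation}

Suppose first that $X_\sigma$ meets $\Pi_c$. The forms $x_{j,c_j}$ are general and are not among those defining $\Pi_c$. So there is a point of $X_\sigma\cap\Pi_c$ at which $x_c$ does not vanish. Every $c'\prec c$ has $c'_j<c_j$ for some $j$, so $x_{c'}$ vanishes at this point. Hence the class of $x_c$ is non-zero.

Suppose now that $X_\sigma$ misses $\Pi_c$. By Lemma \ref{lem:meet}, there is a non-empty $I$ such that $\pr_I(W_\sigma)\cap\bigoplus_{i\in I}F_i=0$. Put $J=\{j:i_j\in I\}$. Then the forms $x_{l,t}$ with $l\in J$ and $t<c_l$ span the dual of the non-zero space $\pr_I(W_\sigma)$. In particular $J$ is non-empty, and for each $j\in J$ we have an identity of functions on $W_\sigma$,
\[x_{j,c_j}=\sum_{l\in J}y_{jl},\qquad y_{jl}\in\langle x_{l,t}:t<c_l\rangle.\]
Thus the rows of the matrix $\mathrm{diag}(x_{j,c_j})-(y_{jl})$, indexed by $J$, have sum zero on $W_\sigma$, and its determinant vanishes there. This determinant is multihomogeneous, because column $l$ consists of linear forms on $(L_{i_l})_k$. Multiply it by $\prod_{j\notin J}x_{j,c_j}$ and expand. The result is $x_c$ plus a linear combination of products $x_{c'}$ with $c'\le c$ componentwise and $c'\neq c$. So the class of $x_c$ is zero, and \eqref{equ:gr} is proved.

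Next let $|c|\le d-1$. Choose $m\in\Delta_{d-1}$ with $m_i\ge\sum_{j:\,i_j=i}c_j$ for all $i$. Then $F_i$ has codimension at most $m_i$. By Lemma \ref{lem:wedge} and a dimension count, $W_{a^m}$ satisfies the condition of Lemma \ref{lem:meet}. Hence $a^m\in\Sigma_{\Pi_c}$ and $\mathrm{gr}_c(A_{a^m})_u\neq0$, so also $\mathrm{gr}_cA_u\neq0$. There are $\binom{N+d-1}{d-1}$ such vectors $c$, which by \eqref{equ:hilb} is the dimension of $A_u$. It follows that for $|c|\ge d$ the piece $\mathrm{gr}_cA_u$ vanishes, and so do its quotients $\mathrm{gr}_c(A_\sigma)_u$.

The $c$-th graded piece of \eqref{equ:res} in degree $u$ is therefore zero for $|c|\ge d$. For $|c|\le d-1$ it is, by \eqref{equ:gr}, the augmented cellular cochain complex of $\Sigma_{\Pi_c}$ over $k$. This subcomplex is non-empty, hence contractible by Lemma \ref{lem:convex}. So all graded pieces are exact, and \eqref{equ:res} is exact. We have also seen that $A_u\to\bigoplus_m(A_{a^m})_u$ is injective on every graded piece, so it is injective.
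\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}
By Proposition \ref{prop:res} and Lemmas \ref{lem:hull} and \ref{lem:wedge}, the special fiber is the scheme-theoretic union of the varieties $X_{\Gamma,L^{\wedge m}}$. By Lemma \ref{lem:wedge} and Theorem \ref{thm:li}, the variety $X_{\Gamma,L^{\wedge m}}$ has dimension $d-1$ and has $m$ as a multidegree. So these varieties are exactly the irreducible components. By Lemma \ref{lem:unique}, no other lattice class gives a component having $m$ as a multidegree. In particular, distinct classes give distinct components. This proves (1).

Part (2) follows from (1) together with Lemmas \ref{lem:face}, \ref{lem:hull} and \ref{lem:wedge}.

For (3), note that $L_i^*$ is generated by the forms $\pi^{-w_j(L_i)}g_j$. Moreover, $H_i$ is the tropicalisation of the hyperplane $\sum_j\pi^{-w_j(L_i)}z_j=0$. The equation of a general translate of this hyperplane, as in subsection \ref{sub:trop}, restricts on $V$ to a general element of $L_i^*$. The stable intersection is therefore the tropicalisation of the point $x=\lambda_1\wedge\dots\wedge\lambda_{d-1}$ for a general $\lambda$ of type $m$. Since $g_j(x)$ is multilinear in $\lambda$, it has the least possible valuation, which is $w_j(L^{\wedge m})$.

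By (2), the dual of $L^{\wedge m}$ is generated by multiples of the $g_j$. Hence
\[L^{\wedge m}=\{v\in V:\val g_j(v)\ge w_j(L^{\wedge m})\textrm{ for all }j\},\]
so the point determines the lattice class.\qed

\subsection{Proof of Theorem \ref{thm:glue} (1)}
The exact sequence is the sheafification of \eqref{equ:res}.

For $p\in\M(\Gamma)_k$, let $\Sigma_p$ be the subcomplex of cells $\sigma$ with $p\in X_\sigma$. It is non-empty. If $p$ is closed, then $\{p\}$ is a product of linear subspaces, so $\Sigma_p$ is max-convex by Lemma \ref{lem:convex}. If $p$ is not closed, then $\Sigma_p=\Sigma_{p'}$ for a general closed point $p'$ of its closure. In both cases $\Sigma_p$ is connected.

Let $f_\sigma:X_\sigma\to T$ be morphisms of schemes compatible with the inclusions. Since each $\Sigma_p$ is connected, they define a single map of sets $f:\M(\Gamma)_k\to T$. It is continuous, because the $X_\sigma$ form a finite closed cover. By the exact sequence, the pull-backs of a local section of $\OO_T$ to the $X_\sigma$ come from a unique local section of $\OO_{\M(\Gamma)_k}$. The resulting maps on stalks are local, since this holds for the $f_\sigma$. So $f$ is the unique morphism restricting to all the $f_\sigma$.\qed

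\begin{Remark}
\label{rem:field}
Any discrete valuation ring has an extension with the same uniformiser and algebraically closed residue field. The lattices $L^{\wedge m}$, the function $\nu$ and the rings $A$ and $A_\sigma$ are compatible with this base change. Hence Theorem \ref{thm:comp} and Proposition \ref{prop:res} hold for every residue field, and all components are geometrically irreducible.
\end{Remark}

\section{Intersections of irreducible components}
\label{sec:int}

\subsection{Proof of Theorem \ref{thm:glue} (2)}
Let $\mathcal{N}$ be the simplicial complex on the vertices of $\Sigma(\Gamma)$ in which a set of vertices is a simplex if their varieties have a common point. For a closed point $p\in\M(\Gamma)_k$, let $\mathcal{N}_p$ be the full simplex on the vertices of $\Sigma_p$.

The finitely many distinct subcomplexes $\Sigma_p$ cover $\Sigma(\Gamma)$, and the corresponding simplices $\mathcal{N}_p$ cover $\mathcal{N}$. The two covers have the same nerve, because subcomplexes meet exactly when they share a vertex. All non-empty intersections are contractible: they are max-convex in the first cover and simplices in the second. By the nerve theorem, $\mathcal{N}$ is homotopy equivalent to $\Sigma(\Gamma)$. The latter is contractible by Lemma \ref{lem:convex}, applied with $F_i=(L_i)_k$.

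Let $a$ be a vertex different from all the $a^m$. The irreducible variety $X_a$ lies in some component $X_{a^m}$. So the link of $a$ in $\mathcal{N}$ is a cone with apex $a^m$, and deleting $a$ preserves the homotopy type. This remains true after other such vertices have been deleted. Deleting all of them leaves the reduction complex, by Theorem \ref{thm:comp}.\qed

\subsection{Proof of Theorem \ref{thm:glue} (3)}
For $c\in\Delta_{d-2}$, choose a general tuple $\lambda$ of type $c$. Its common kernel is a plane $V_c\subset V$, and its reduction defines a general product $\Pi$ of linear subspaces of codimensions $c_i$. Two distinct components meet in dimension $d-2$ if and only if, for some $c$, their intersection meets this $\Pi$.

The intersection of a component with $\Pi$ is empty or of pure dimension one. By Theorems \ref{thm:comp} and \ref{thm:li}, one further general hyperplane in the $i$-th factor cuts $\M(\Gamma)_k\cap\Pi$ in a single point. So $\M(\Gamma)_k\cap\Pi$ has exactly one irreducible component $C_i$ that is non-constant in the $i$-th factor. Every irreducible component of this curve is some $C_i$. Moreover, $C_i$ lies on the component of $L^{\wedge(c+e_i)}$, and on no other component of $\M(\Gamma)_k$. It remains to decide when two distinct curves $C_i$ and $C_j$ meet.

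Let $\Gamma_c$ be the configuration of the lattices $L_i\cap V_c$ in $V_c$. They are saturated in the $L_i$, so $\M(\Gamma_c)_k\subset\M(\Gamma)_k\cap\Pi$. Hence $C_i$ is the component of $\M(\Gamma_c)_k$ belonging to $[L_i\cap V_c]$. By Proposition \ref{prop:tree}, the curves $C_i$ and $C_j$ meet exactly when no vertex of $\Gamma_c$ lies strictly between their vertices.

We finish by showing that $\delta_{ij}^c$ is the distance between these vertices. The dual of $L_i\cap V_c$ is the image of $L_i^*$ in $V_c^*$, and $\det(\cdot,\cdot,\lambda)$ is a determinant form on $V_c^*$. Since $\lambda$ is general, the function $\nu$ of $\Gamma_c$ is $b\mapsto\nu(c+b)$ on $\Delta_2$. The number $\delta^c_{ij}$ is unchanged by rescaling the lattices or the determinant form. We may therefore assume that the two dual lattices have bases $(x,y)$ and $(x,\pi^sy)$, where $s\ge0$ is their distance and $\det(x,y,\lambda)=1$. Then $\delta_{ij}^c=0+s-2\cdot0=s$.\qed

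\subsection{A motivating example: Three lattices}

\begin{Example}
\label{ex:three}
Let $L$ be a lattice, and let $v_1,v_2,v_3\in L$ reduce to three distinct points of $\PP(L_k)$. Put $L_i=L+R\pi^{-1}v_i$. Then $\conv(\Gamma)$ is a tripod with centre $[L]$.

For $d=2$, the centre is a polyhedral vertex, but $X_{\Gamma,L}$ is a point. So outside one apartment a polyhedral vertex need not give a component.

For $d=3$, normalise $\det$ on $L^*$. Then $\nu(3e_i)=1$ and $\nu(b)=0$ for all other $b$, whether or not the three points are collinear. There are four components, belonging to $L_1,L_2,L_3$ and $L$. The component of $L_i$ is the whole plane in the $i$-th factor. In the $j$-th factor, for $j\neq i$, it is the point given by $\overline{v}_i$ in $\PP(L_k/k\overline{v}_j)\subset\PP(L_j)_k$. Thus these three components have a common point if the $\overline{v}_i$ are collinear, and they are pairwise disjoint otherwise. The reduction complex is a solid tetrahedron in the first case and a tripod in the second. Both cases belong to the census of Mustafin triangles in \cite{CHSW11}.
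\end{Example}

\subsection{Proof of Theorem \ref{thm:univ}}
After a Veronese embedding, $Z$ is cut out scheme-theoretically by quadrics in some $\PP^N$ with $N\ge2$. Embedded in the diagonal of $\PP^N\times\PP^N$, it is cut out by bilinear equations. So there are vector spaces $Q=k^{N+1}$ and $C$, and linear maps $\varphi_0,\dots,\varphi_N:Q\to C$, such that
\begin{equation}
\label{equ:Z}
Z\cong\Big\{([s],[z])\in\PP^N\times\PP(Q):\sum_ls_l\varphi_l(z)=0\Big\}
\end{equation}
as schemes. Put $E=Q\oplus C$, define $\psi_l:E\to C$ by $\psi_l(z,y)=\varphi_l(z)+y$, and let
\[P=\Big\{q=(q_0,\dots,q_N)\in E^{N+1}:\sum_l\psi_l(q_l)=0\Big\}.\]
Any $N$ of the $q_l$ can be prescribed arbitrarily. Let $G\subset\PP(P)\times\PP(E)^{N+1}$ be the closure of the graph of $[q]\mapsto([q_0],\dots,[q_N])$.

\begin{Lemma}
\label{lem:graph}
The scheme-theoretic preimage in $G$ of the diagonally embedded $\PP(Q)\subset\PP(E)^{N+1}$ is isomorphic to $Z$.
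\end{Lemma}

\begin{proof}
Consider the projective bundle over $\PP(E)^{N+1}$ whose fiber at $(\ell_0,\dots,\ell_N)$ is $\PP(\ell_0\oplus\dots\oplus\ell_N)$. Let $G'$ be its closed subscheme defined by $\sum_l\psi_l(q_l)=0$. We first show that $G'=G$.

Pass to the $\mathbb{G}_m$-bundle over $G'$ that remembers the vector $q$. It is covered by the open sets $q_l\neq0$. On such a set, $\ell_l$ is determined by $q_l$, and the equation expresses the $C$-component of $q_l$ in the other coordinates. So this set is an open subscheme of the product of $Q$ with $N$ copies of the total space of $\OO_{\PP(E)}(-1)$. It is integral, and the locus where all of $q_0,\dots,q_N$ are non-zero is dense in it. Thus $G'$ is reduced and the graph is dense in it, which gives $G'=G$.

Over the diagonal $\ell_0=\dots=\ell_N=[z]\in\PP(Q)$, the bundle becomes $\PP^N\times\PP(Q)$, with $q_l=s_lz$. The equations of $G'$ restrict to those in \eqref{equ:Z}.
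\end{proof}

Now take a lattice $L=\widetilde{P}\oplus\widetilde{Q}$ whose summands reduce to $P$ and $Q$, so that $d=\dim P+\dim Q$. For $0\le l\le N$, consider the surjection
\[\theta_l:L_k=P\oplus Q\longrightarrow E,\qquad(q,z)\longmapsto q_l+z.\]
Let $L_l\supset L$ be the lattice for which $\pi L_l$ is the preimage of $\ker\theta_l$ in $L$. The map $L_k\to(L_l)_k$ has kernel $\ker\theta_l$, so it identifies $E$ with a subspace of $(L_l)_k$. We put
\[L'=\pi^{-1}\widetilde{P}\oplus\widetilde{Q},\qquad L''=\widetilde{P}\oplus\pi^{-1}\widetilde{Q},\qquad\Gamma=\{L',L'',L_0,\dots,L_N\}.\]
These are distinct neighbours of $[L]$ in the building, because the subspaces $P$, $Q$ and $\ker\theta_l$ are distinct.

The varieties $X'=X_{\Gamma,L'}$ and $X''=X_{\Gamma,L''}$ are distinct irreducible components. This is Theorem \ref{thm:comp} for the two vectors $m$ concentrated at $L'$ and at $L''$. Identify both $L'_k$ and $L''_k$ with $P\oplus Q$. The inclusions $\pi L'\subset L$ and $\pi L''\subset L$ reduce to the projections onto $P$ and onto $Q$. Hence
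\begin{align*}
X'&=\overline{\{([q:z],\,[q:0],\,[q_0],\dots,[q_N])\}},\\
X''&=\overline{\{([0:z],\,[q:z],\,[z],\dots,[z])\}}.
\end{align*}
The first coordinate of $X''$ lies in $\PP(Q)$, and the second coordinate of $X'$ lies in $\PP(P)$. So $X'\cap X''$ is a closed subscheme of $T=\PP(Q)\times\PP(P)\times\PP(E)^{N+1}$.

Letting $q$ tend to zero along a line shows that
\[\PP(Q)\times G\subset X'\subset\PP(P\oplus Q)\times G.\]
Therefore $X'\cap T=\PP(Q)\times G$ as schemes. In the same way, $X''\cap T$ is the product of $\PP(P)$ with the copy of $\PP(Q)$ embedded diagonally in the remaining factors. The intersection of these two schemes is the preimage considered in Lemma \ref{lem:graph}. Thus $X'\cap X''\cong Z$.\qed

\end{document}
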